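\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Compound-Free Tests for $k$-Contraction:\\ All $L_p$ Norms and the Optimal Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The usual test for $k$-contraction of an $n$-dimensional system involves a logarithmic norm of a compound matrix with $\binom nk$ rows. Dalin et al.\ bounded this quantity using only $n\times n$ matrices, for the $L_p$ norms with $p\in\{1,2,\infty\}$, and asked about other values of $p$. We prove their bound for every $p\in[1,\infty]$ and replace it by a smaller one. We then study how much accuracy an efficient test must give up. Measured from the trivial lower bound $\rho\tr(A)$, where $\rho=k/n$, the earlier bound loses a factor of $(n-k)(n-1)/k$. For the $L_1$ and $L_\infty$ norms the new bound is a linear program and loses at most $1+1/(2\sqrt{\rho(1-\rho)})$, so for $k=n/2$ the factor drops from $n-1$ to $2$. No linear program of polynomial size improves this constant. Adding one matrix inequality reduces the loss to $(2+o(1))/(e\sqrt\rho\ln(1/\rho))$ as $\rho\to0$. Unless $\mathrm P=\mathrm{NP}$, this is asymptotically optimal among all polynomial-time bounds up to a factor of two, and with the exact constant under the Unique Games Conjecture. We also show that, unless $\mathrm P=\mathrm{NP}$, no polynomial-time test, in any norm or metric, certifies every polytopic system that passes the compound test.
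\end{abstract}

\section{Introduction}

Contraction theory~\cite{LS} deduces the global behaviour of a nonlinear system from a pointwise inequality on its Jacobian. It cannot apply to a system with several equilibria. The weaker property of $k$-contraction~\cite{Mul,WKM} requires only that $k$-dimensional volumes decay. It allows multi-stability and still has strong consequences. For instance, in a time-invariant $2$-contracting system all bounded solutions converge to equilibria~\cite{LM}.

The usual test for $k$-contraction is that a log norm of the $k$-additive compound of the Jacobian is uniformly negative. This compound has $\binom nk$ rows. To avoid it, Dalin et al.~\cite{Dalin} proved that
\begin{equation}\label{eq:old}
\mu_p(A^{[k]})\le \tau_{p,k}(A):=\tr(A)+(n-k)\mu_q(-A),\qquad p^{-1}+q^{-1}=1,
\end{equation}
for $p\in\{1,2,\infty\}$, together with a scaled version. They left the other values of $p$ open. The case $p=2$ is close to an estimate of Smith~\cite{Smith}.

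Further compound-free conditions have appeared since. Cecilia et al.~\cite{Cec} use Lyapunov inequalities with indefinite matrices. Their conditions are necessary and sufficient for linear time-invariant systems, and sufficient for nonlinear systems. Matveev and Pogromsky~\cite{MP} characterize volume contraction on compact invariant sets by the existence of a state-dependent Riemannian metric. Both approaches rest on quadratic forms. We know of no earlier extension of~\eqref{eq:old} to other $p$, and of no earlier result on how conservative an efficient test has to be.

Here we prove~\eqref{eq:old} for all $p$, improve it, and bound the room for further improvement. We measure conservativeness by the \emph{loss} of a bound. This is the worst-case factor by which it overestimates the distance from $\mu_p(A^{[k]})$ to the trivial lower bound $\rho\tr(A)$, where $\rho:=k/n$. The loss of $\tau_{p,k}$ is exactly $(n-k)(n-1)/k$. Our results are as follows.
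\begin{enumerate}
\item For every $p\in[1,\infty]$ there is a compound-free bound $\kappa_{p,k}\le\tau_{p,k}$. It is exact for $p=2$, and its loss is always less than $2\min\{k,n-k\}$ (Thm.~\ref{thm:main} and Prop.~\ref{prop:loss}).
\item For $p\in\{1,\infty\}$ the bound $\kappa_{p,k}$ is a linear program (LP) with loss at most
\[
C(\rho):=1+\frac1{2\sqrt{\rho(1-\rho)}} .
\]
For every $p$, an explicit convex program has this guarantee relative to the Metzler majorant of $A^{[k]}$ (Thm.~\ref{thm:omega}).
\item For $p\in\{1,\infty\}$ a semidefinite program has loss at most $(2+o(1))/(e\sqrt\rho\ln(1/\rho))$ as $\rho\to0$ (Thm.~\ref{thm:sdp}).
\item For $p\in\{1,\infty\}$, the constant in 2) is optimal among LPs of polynomial size. Under standard complexity assumptions, the one in 3) is optimal among all polynomial-time bounds (Thm.~\ref{thm:opt}), and a lossless test cannot be obtained by passing to other norms or metrics (Thm.~\ref{thm:nolossless}).
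\end{enumerate}

Section~\ref{sec:pre} collects background. Section~\ref{sec:main} derives the bounds, and Section~\ref{sec:lim} proves the matching limitations. Section~\ref{sec:app} treats Hopfield networks, and Section~\ref{sec:con} lists what remains open.

Throughout, $[n]:=\{1,\dots,n\}$, $\one$ is the vector of ones, $E_{ij}$ is a matrix unit, and $\langle A,D\rangle:=\sum_{i,j}a_{ij}d_{ij}$. The exponents $p,q\in[1,\infty]$ are conjugate, and $0^0:=1$. A matrix is \emph{Metzler} if its off-diagonal entries are non-negative. The \emph{Metzler majorant} $\lceil M\rceil$ is obtained from $M$ by taking absolute values off the diagonal.

\section{Preliminaries}\label{sec:pre}

\subsection{Compound Matrices}
Let $Q(k,n)$ be the family of $k$-element subsets of $[n]$. The multiplicative compound $A^{(k)}$ is the matrix of all $k\times k$ minors of $A$. The additive compound of $A\in\R^{n\times n}$ is $A^{[k]}:=\frac{d}{d\varepsilon}(I+\varepsilon A)^{(k)}|_{\varepsilon=0}$. We use the following facts~\cite{Mul,Dalin}. The map $A\mapsto A^{[k]}$ is linear and commutes with transposition, and
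\[
(AB)^{(k)}=A^{(k)}B^{(k)},\qquad (e^{A})^{(k)}=e^{A^{[k]}},\qquad (TAT^{-1})^{[k]}=T^{(k)}A^{[k]}(T^{(k)})^{-1}.
\]
The eigenvalues of $A^{[k]}$ are the sums of $k$ eigenvalues of $A$. Entry $(\alpha,\alpha)$ of $A^{[k]}$ is $\sum_{i\in\alpha}a_{ii}$. For distinct $i,j\notin\gamma\in Q(k-1,n)$, entry $(\gamma\cup\{i\},\gamma\cup\{j\})$ is $\pm a_{ij}$. All other entries vanish.

A vector $x$ indexed by $Q(k,n)$ extends uniquely to an antisymmetric array $x(i_1,\dots,i_k)$ on $[n]^k$, and
\begin{equation}\label{eq:array}
(A^{[k]}x)(i_1,\dots,i_k)=\sum_{s=1}^k\sum_{j=1}^n a_{i_sj}\,x(i_1,\dots,i_{s-1},j,i_{s+1},\dots,i_k).
\end{equation}
Indeed, for $x=X^{(k)}$ with $X\in\R^{n\times k}$ this is the rule for differentiating a determinant, and such vectors span the space. See~\cite{OM} for a matrix treatment of this classical description.

\subsection{Logarithmic norms}
The log norm induced by a norm is $\mu(M):=\lim_{\varepsilon\downarrow0}(\|I+\varepsilon M\|-1)/\varepsilon$. It is sub-additive and positively homogeneous, and lies between the largest real part of an eigenvalue of $M$ and $\|M\|$. Also, $\mu(M+cI)=\mu(M)+c$ and $\|e^{tM}\|\le e^{t\mu(M)}$ for $t\ge0$; see~\cite{Bullo}.

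We write $\mu_p$ for the $L_p$ log norm, and $\mu_{p,T}(M):=\mu_p(TMT^{-1})$. We have $\mu_p(M)=\mu_q(M^T)$, and for $1<p<\infty$ Lumer's formula gives
\begin{equation}\label{eq:lumer}
\mu_p(M)=\max_{x\ne0}\frac{\psi(x)^TMx}{|x|_p^p},
\end{equation}
where $\psi(s):=\sgn(s)|s|^{p-1}$ acts entrywise. Taking absolute values and setting $\pi_\alpha=|x_\alpha|^p/|x|_p^p$ yields
\begin{equation}\label{eq:metz}
\mu_p(M)\le\mu_p(\lceil M\rceil)=\max_\pi\sum_{\alpha,\beta}\lceil M\rceil_{\alpha\beta}\,\pi_\alpha^{1/q}\pi_\beta^{1/p},
\end{equation}
where $\pi$ ranges over probability vectors. For $p=1$ [$p=\infty$] all three terms in~\eqref{eq:metz} equal the largest column [row] sum of $\lceil M\rceil$. For compounds~\cite{Mul},
\begin{equation}\label{eq:mul}
\mu_1(A^{[k]})=\max_{\alpha\in Q(k,n)}\sum_{j\in\alpha}\Big(a_{jj}+\sum_{i\notin\alpha}|a_{ij}|\Big),
\end{equation}
and $\mu_2(A^{[k]})$ is the sum of the $k$ largest eigenvalues of $(A+A^T)/2$.

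Ref.~\cite{Dalin} proves that $(A^{[k]})^T+U^TA^{[n-k]}U=\tr(A)I$ for a signed permutation matrix $U$. Since $U$ preserves every $L_q$ norm,
\begin{equation}\label{eq:dual}
\mu_p(A^{[k]})=\tr(A)+\mu_q(-A^{[n-k]})\qquad\text{for all }p\in[1,\infty],\ k\in[n-1].
\end{equation}

\subsection{$k$-contraction}
Let $\dot x=f(t,x)$ be a $C^1$ system on a convex invariant set $\Omega\subseteq\R^n$, with Jacobian $J(t,x)$. If
\begin{equation}\label{eq:test}
\mu(J^{[k]}(t,x))\le-\eta<0\qquad\text{for all }t\ge0,\ x\in\Omega,
\end{equation}
then the system is $k$-contracting with rate $\eta$~\cite{Mul,WKM}: every $n\times k$ solution $X(t)$ of the variational equation satisfies $|X^{(k)}(t)|\le e^{-\eta t}|X^{(k)}(0)|$. Here $|X^{(k)}|_2$ is the volume of the parallelotope spanned by the columns of $X$.

\subsection{Hardness results for graphs}
The next two results are needed only in Section~\ref{sec:lim}. The first is due to Kothari, Meka, and Raghavendra.

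\begin{Theorem}[\cite{KMR}]\label{thm:kmr}
For every $\varepsilon>0$ there is $c>0$ such that the following holds for all large $N$. Let $\mathcal P$ be a polytope with fewer than $2^{N^c}$ facets. Suppose that every $S\subseteq[N]$ is assigned a point $v_S\in\mathcal P$, and every graph $G$ on $[N]$ a linear functional $\ell_G$, so that $\ell_G(v_S)$ is the fraction of the edges of $G$ cut by $S$. Then some $G$ satisfies $\max_{\mathcal P}\ell_G\ge(2-\varepsilon)\max_S\ell_G(v_S)$.
\end{Theorem}

A \emph{weighted graph} on $[N]$ consists of a probability vector $c$ and a symmetric non-negative matrix $W$ whose entries sum to one. Put $c(S):=\sum_{i\in S}c_i$ and $w(S):=\sum_{i,j\in S}w_{ij}$. Let $\bar\Phi(a)$ be the probability that a standard Gaussian exceeds $a$. For $v=\bar\Phi(a)$, let $\Gamma_s(v)$ be the probability that two jointly Gaussian standard variables with correlation $-s$ both exceed $a$. The following are the theorems on weighted graphs from which Bhangale and Khot, and earlier Austrin, Khot, and Safra, derive their results on independent sets.

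\begin{Theorem}[\cite{BK,AKS}]\label{thm:aks}
Fix a rational $b\in(0,1/2)$ and $\varepsilon>0$, and let $s:=b/(1-b)$. It is NP-hard~\cite{BK} to distinguish between weighted graphs such that
\begin{itemize}
\item[(Y)] some $S$ has $w(S)=0$ and $c(S)\ge b/2-\varepsilon$, and those such that
\item[(N)] every $S$ has $w(S)\ge\Gamma_s(c(S))-\varepsilon$.
\end{itemize}
Under the Unique Games Conjecture (UGC), this holds with $b$ in place of $b/2$~\cite{AKS}.
\end{Theorem}

\section{Main Results}\label{sec:main}
Since $A^{[n]}=\tr(A)$, we fix $k\in[n-1]$. Let $\rho:=k/n$ and $m:=\min\{k,n-k\}$.

\subsection{A compound-free bound for every $L_p$ norm}
We split the matrix into two parts and apply~\eqref{eq:old} to only one of them.

\begin{Definition}\label{def:kappa}
For $p\in[1,\infty]$, the \emph{$k$-split log norm} of $A\in\R^{n\times n}$ is
\[
\kappa_{p,k}(A):=\inf_{Z\in\R^{n\times n}}\big\{k\mu_p(A-Z)+\tr(Z)+(n-k)\mu_q(-Z)\big\}.
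\]
\end{Definition}

Note that $\kappa_{p,k}(A)=\kappa_{q,k}(A^T)$.

\begin{Theorem}\label{thm:main}
For every $p\in[1,\infty]$, $A\in\R^{n\times n}$, and invertible $T\in\R^{n\times n}$,
\[
\mu_{p,T^{(k)}}(A^{[k]})\le\kappa_{p,k}(TAT^{-1})\le\min\big\{k\mu_{p,T}(A),\ \tr(A)+(n-k)\mu_{q,T}(-A)\big\}.
\]
The first inequality is an equality if $p=2$, if $k\in\{1,n-1\}$, or if $TAT^{-1}$ is diagonal.
\end{Theorem}

Thus $\kappa_{p,k}(TJ(t,x)T^{-1})\le-\eta<0$ for all $t,x$ implies $k$-contraction with rate $\eta$. For $p=2$ the equality is a form of a classical variational formula for sums of eigenvalues~\cite{Ali}. The proof relies on the following monotonicity property, which was obtained in~\cite{Dalin} for $p\in\{1,2,\infty\}$.

\begin{Proposition}\label{prop:mono}
If $p\in[1,\infty]$ and $1\le\ell\le k\le n$, then $k^{-1}\mu_p(A^{[k]})\le\ell^{-1}\mu_p(A^{[\ell]})$.
\end{Proposition}

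\begin{IEEEproof}
By~\cite{Dalin} we may assume that $1<p<\infty$. For an antisymmetric array $x$ on $[n]^k$, let
\[
\mathcal N_k(x):=\sum_{i_1,\dots,i_k}|x(i_1,\dots,i_k)|^p,\qquad
\mathcal E_k(x):=\sum_{i_1,\dots,i_k,j}\psi(x(i_1,\dots,i_k))\,a_{i_1j}\,x(j,i_2,\dots,i_k).
\]
Then $\mathcal N_k(x)=k!\,|x|_p^p$. Since $\psi$ is odd, $\psi(x)$ is also antisymmetric. Multiply~\eqref{eq:array} by $\psi(x(i_1,\dots,i_k))$ and sum over $[n]^k$. Every $s$ contributes $\mathcal E_k(x)$, because exchanging positions $1$ and $s$ changes the sign of both factors. Hence $k!\,\psi(x)^TA^{[k]}x=k\,\mathcal E_k(x)$. By~\eqref{eq:lumer}, $k^{-1}\mu_p(A^{[k]})$ is the least $c$ such that $\mathcal E_k\le c\,\mathcal N_k$ on all antisymmetric arrays.

Fixing $i_{\ell+1},\dots,i_k$ in $x$ gives an antisymmetric array $y$ on $[n]^\ell$, so $\mathcal E_\ell(y)\le\ell^{-1}\mu_p(A^{[\ell]})\mathcal N_\ell(y)$. Summing over the fixed indices gives $\mathcal E_k(x)\le\ell^{-1}\mu_p(A^{[\ell]})\mathcal N_k(x)$.
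\end{IEEEproof}

\begin{IEEEproof}[Proof of Thm.~\ref{thm:main}]
Replacing $A$ by $TAT^{-1}$, we may take $T=I$. For any $Z$, sub-additivity, Eq.~\eqref{eq:dual}, and Prop.~\ref{prop:mono} with $\ell=1$ give
\[
\mu_p(A^{[k]})\le\mu_p((A-Z)^{[k]})+\tr(Z)+\mu_q(-Z^{[n-k]})\le k\mu_p(A-Z)+\tr(Z)+(n-k)\mu_q(-Z).
\]
This is the first inequality. The second follows from the choices $Z=0$ and $Z=A$, which also give equality for $k=1$ and $k=n-1$, respectively.

Suppose that $p=2$ or that $A$ is diagonal. Write $(A+A^T)/2=\sum_i\lambda_iv^i(v^i)^T$, with $\lambda_1\ge\dots\ge\lambda_n$ and orthonormal $v^i$, taken to be canonical vectors if $A$ is diagonal. Let $Z:=\sum_{i\le k}(\lambda_i-\lambda_k)v^i(v^i)^T$. Then $\mu_p(A-Z)=\lambda_k$ and $\mu_q(-Z)=0$, so $\kappa_{p,k}(A)\le\lambda_1+\dots+\lambda_k=\mu_p(A^{[k]})$.
\end{IEEEproof}

\begin{Example}
Let $n\ge4$, $k=2$, and $A=\diag(1,-2,\dots,-2,-c)$ with $c>3$. Then $\kappa_{p,2}(A)=-1$, whereas $2\mu_p(A)=2$ and $\tau_{p,2}(A)=(n-3)(c-2)-1>0$. No scaling lowers the last two values, since a log norm dominates the eigenvalues. A single fast stable mode thus defeats~\eqref{eq:old}, but not the split bound.
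\end{Example}

\subsection{The loss of a bound}
The mean of the eigenvalues of $A^{[k]}$ is $\rho\tr(A)$, so $\mu_p(A^{[k]})\ge\rho\tr(A)$. We measure errors from this value. This makes them invariant under the shifts $A\mapsto A+cI$, which only move the contraction rate.

\begin{Definition}
A \emph{bound} is a function $\beta$ such that $\beta(A)\ge\mu_p(A^{[k]})$ for all $A\in\R^{n\times n}$. Its \emph{loss} is the least $C$ such that
\[
\beta(A)-\rho\tr(A)\le C\big(\mu_p(A^{[k]})-\rho\tr(A)\big)\qquad\text{for all }A\in\R^{n\times n}.
\]
\end{Definition}

If $\tr(A)<0$, the best conceivable rate in~\eqref{eq:test} is $\rho|\tr(A)|$. A bound with loss $C$ is negative whenever the compound test yields more than the fraction $1-1/C$ of this rate.

\begin{Proposition}\label{prop:loss}
For every $p\in[1,\infty]$, the loss of $\tau_{p,k}$ equals $(n-k)(n-1)/k$, and the loss of $\kappa_{p,k}$ is at most $m(n-1)/(n-m)<2m$.
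\end{Proposition}

\begin{IEEEproof}
Adding $cI$ to $A$ adds $kc$ to every quantity involved, so assume that $\tr(A)=0$. By~\eqref{eq:dual} and Prop.~\ref{prop:mono},
\begin{align*}
\tau_{p,k}(A)&=(n-k)\mu_p(A^{[n-1]})\le\tfrac{(n-k)(n-1)}{k}\,\mu_p(A^{[k]}),\\
k\mu_p(A)&=k\mu_q(-A^{[n-1]})\le\tfrac{k(n-1)}{n-k}\,\mu_q(-A^{[n-k]})=\tfrac{k(n-1)}{n-k}\,\mu_p(A^{[k]}).
\end{align*}
The first line is an equality for $A=\diag(1,\dots,1,1-n)$. The claim on $\kappa_{p,k}$ follows from Thm.~\ref{thm:main}.
\end{IEEEproof}

\subsection{An explicit bound with a dimension-free loss}
Let $\Delta:=\{x\in[0,1]^n:\one^Tx=k\}$. This is the convex hull of the indicator vectors $\one_\alpha$, $\alpha\in Q(k,n)$.

\begin{Definition}
For $x\in\Delta$ let $z_{ij}(x):=\min\{x_j,1-x_i\}$, and define
\[
\omega_{p,k}(A):=\max_{x\in\Delta}\Big\{\sum_ia_{ii}x_i+\sum_{i\ne j}|a_{ij}|\,z_{ij}(x)^{1/p}z_{ji}(x)^{1/q}\Big\}.
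\]
\end{Definition}

The objective is concave in the $n$ variables $x_i$. For $p\in\{1,\infty\}$ the problem is an LP with $O(n^2)$ constraints.

\begin{Theorem}\label{thm:omega}
For every $p\in[1,\infty]$ and $A\in\R^{n\times n}$, we have $\mu_p(A^{[k]})\le\mu_p(\lceil A^{[k]}\rceil)\le\omega_{p,k}(A)$, and
\begin{equation}\label{eq:omega}
\omega_{p,k}(A)-\rho\tr(A)\le C(\rho)\big(\mu_p(\lceil A^{[k]}\rceil)-\rho\tr(A)\big).
\end{equation}
For $p\in\{1,\infty\}$ we have $\omega_{p,k}=\kappa_{p,k}$, so the loss of $\kappa_{p,k}$ is at most $C(\rho)$.
\end{Theorem}

Since $C(\rho)\le1+\sqrt{n/(2m)}$, combining this with Prop.~\ref{prop:loss} shows that the loss of $\kappa_{1,k}$ never exceeds $1+n^{1/3}$. The loss of $\tau_{1,k}$ can be as large as $(n-1)^2$.

Apart from the diagonal terms, $\omega_{1,k}$ is the LP used in~\cite{AHS} for directed cuts with given part sizes. For $\rho=1/2$, the shrinking step in the proof below is Trevisan's~\cite{Tre}. We also need a known fact from sampling theory~\cite{CDL}, whose short proof we include.

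\begin{Lemma}\label{lem:sample}
For every $y\in\Delta$ there is a distribution $\pi$ on $Q(k,n)$ such that $\Pr(i\in\alpha)=y_i$ for all $i$, and $\Pr(i,j\in\alpha)\le y_iy_j$ for $i\ne j$. If $y\in(0,1)^n$, one can take $\pi_\alpha$ proportional to $\prod_{i\in\alpha}u_i$, with all $u_i>0$.
\end{Lemma}

\begin{IEEEproof}
By compactness it suffices to treat $y\in(0,1)^n$. The function $\vartheta\mapsto\ln\sum_\alpha\exp(\vartheta^T(\one_\alpha-y))$ is constant along $\one$. It tends to infinity on $\one^\perp$, as $y$ is in the relative interior of $\Delta$. At a minimizer its gradient vanishes, which says that $u_i:=e^{\vartheta_i}$ gives the marginals $y$.

Let $s_\ell$ be the elementary symmetric polynomials in the weights other than $u_i,u_j$. The covariance of the events $i\in\alpha$ and $j\in\alpha$ is a positive multiple of $s_{k-2}s_k-s_{k-1}^2$. This is non-positive by Newton's inequalities.
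\end{IEEEproof}

\begin{IEEEproof}[Proof of Thm.~\ref{thm:omega}]
For a distribution $\pi$ on $Q(k,n)$, let $y_i:=\Pr(i\in\alpha)$ and $P_{ij}:=\Pr(j\in\alpha,\,i\notin\alpha)$. By~\eqref{eq:metz}, $\mu_p(\lceil A^{[k]}\rceil)$ is the maximum over $\pi$ of
\begin{equation}\label{eq:holder}
\sum_ia_{ii}y_i+\sum_{i\ne j}|a_{ij}|\sum_{\gamma}\pi_{\gamma\cup\{j\}}^{1/p}\pi_{\gamma\cup\{i\}}^{1/q}
\ \le\ \sum_ia_{ii}y_i+\sum_{i\ne j}|a_{ij}|P_{ij}^{1/p}P_{ji}^{1/q},
\end{equation}
the maximum being taken of the left-hand side. Here $\gamma$ ranges over the $(k-1)$-sets that avoid $i$ and $j$, and we used H\"older's inequality. Since $y\in\Delta$ and $P_{ij}\le z_{ij}(y)$, we get $\mu_p(\lceil A^{[k]}\rceil)\le\omega_{p,k}(A)$.

To prove~\eqref{eq:omega}, let $x$ attain $\omega_{p,k}(A)$. Put $t:=1/C(\rho)$, so that $(1-t)^2\rho(1-\rho)=t^2/4$. Take the product-form distribution of Lemma~\ref{lem:sample} for $y:=(1-t)\rho\one+tx\in(0,1)^n$. The ratio $\pi_{\gamma\cup\{j\}}/\pi_{\gamma\cup\{i\}}$ does not depend on $\gamma$, so~\eqref{eq:holder} is an equality. With $z:=z_{ij}(x)$,
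\[
P_{ij}\ge y_j(1-y_i)\ge\big((1-t)\rho+tz\big)\big((1-t)(1-\rho)+tz\big)=tz+t^2\big(\tfrac14-z(1-z)\big)\ge tz.
\]
Hence $\mu_p(\lceil A^{[k]}\rceil)\ge(1-t)\rho\tr(A)+t\,\omega_{p,k}(A)$, which is~\eqref{eq:omega}.

Finally, let $p=1$; the case $p=\infty$ follows by transposition. By the column and row formulas, $k\mu_1(A)$ and $\tau_{1,k}(A)$ are the maxima of $\langle A,D\rangle$ over the polytopes
\begin{align*}
\mathcal K_1&:=\{D:\tr(D)=k,\ |d_{ij}|\le d_{jj}\text{ for }i\ne j\},\\
\mathcal K_2&:=\{D:\tr(D)=k,\ |d_{ij}|\le1-d_{ii}\text{ for }i\ne j\},
\end{align*}
respectively. Both contain $\rho I$. The function $\kappa_{1,k}$ is the infimal convolution of these two support functions, so by LP duality it is the support function of $\mathcal K_1\cap\mathcal K_2$. A matrix lies in this intersection iff its diagonal $x$ is in $\Delta$ and $|d_{ij}|\le z_{ij}(x)$ for $i\neq j$. Thus $\kappa_{1,k}=\omega_{1,k}$.
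\end{IEEEproof}

\subsection{A semidefinite bound}
We now take $p=1$ and add a matrix inequality of size $n+1$, in the manner of~\cite{GW}. For $p=\infty$ one applies the result to $A^T$.

\begin{Definition}
Let $\sigma_k(A)$ be the maximum of $\sum_ia_{ii}x_i+\sum_{i\ne j}|a_{ij}|(x_j-y_{ij})$ over $x\in\Delta$ and symmetric $Y\in\R^{n\times n}$ such that
\[
y_{ii}=x_i,\qquad y_{ij}\ge\max\{0,x_i+x_j-1\},\qquad \begin{bmatrix}1&x^T\\x&Y\end{bmatrix}\succeq0.
\]
\end{Definition}

\begin{Theorem}\label{thm:sdp}
We have $\mu_1(A^{[k]})\le\sigma_k(A)\le\kappa_{1,k}(A)$. The loss of $\sigma_k$ is at most
\[
\frac{2+o(1)}{e\sqrt\rho\,\ln(1/\rho)},
\]
where $o(1)\to0$ as $\rho\to0$, uniformly in $n$.
\end{Theorem}

By~\eqref{eq:dual}, the bound $\tr(A)+\sigma_{n-k}(-A^T)$ has the corresponding guarantee as $\rho\to1$. The proof combines Gaussian threshold rounding~\cite{KMS} with Lemma~\ref{lem:sample}.

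\begin{IEEEproof}
The pair $x=\one_\alpha$, $Y=xx^T$ is feasible, and every feasible pair has $x_j-y_{ij}\le z_{ij}(x)$. This gives the two inequalities.

Fix $\varepsilon\in(0,1/2)$. Let $L:=\ln(1/\rho)$ and $t:=\frac e2(1-\varepsilon)^2L\sqrt\rho$. Define $a$ by $\bar\Phi(a)=t/\varepsilon$. As $\rho\to0$ we have $a^2\sim2\ln(\varepsilon/t)\sim L$. So for all $\rho$ below a threshold depending only on $\varepsilon$,
\begin{equation}\label{eq:small}
a>0,\qquad(1-\varepsilon)L^2\le a^4,\qquad3t+\rho\le\varepsilon.
\end{equation}
We show that the loss is then at most $1/t$.

Let $(x,Y)$ attain $\sigma_k(A)$. Take a centered Gaussian vector with covariance $Y-xx^T$, and scale its entries to standard Gaussians $g_i$. If $x_i\in\{0,1\}$, use an independent standard Gaussian for $g_i$ instead. Let $\xi_i:=\varepsilon x_i$ if $g_i>a$, and $\xi_i:=0$ otherwise, so $\E\xi_i=tx_i$. Put
\[
v_i:=\xi_i+\rho-\frac1n\sum_\ell\xi_\ell .
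\]
Then $\one^Tv=k$ and $0\le v_i\le\xi_i+\rho\le1$, so $v\in\Delta$. Given $v$, draw $\alpha$ by Lemma~\ref{lem:sample}. For $i\ne j$,
\begin{equation}\label{eq:marg}
\Pr(j\in\alpha)=(1-t)\rho+tx_j,\qquad\Pr(i,j\in\alpha)\le\E[\xi_i\xi_j]+2t\rho+\rho^2.
\end{equation}

We claim that $\E[\xi_i\xi_j]\le ty_{ij}+(1-\varepsilon)\rho$. If $y_{ij}\ge\varepsilon x_ix_j$, then $\E[\xi_i\xi_j]\le\varepsilon tx_ix_j\le ty_{ij}$. Otherwise $y_{ij}-x_ix_j<-(1-\varepsilon)x_ix_j\le0$. Then $x_i,x_j\in(0,1)$, and the correlation of $g_i$ and $g_j$ is $-s$ with $s\ge(1-\varepsilon)\sqrt{x_ix_j}$. Write $g_j=-sg_i+\sqrt{1-s^2}\,g$, where $g$ is standard and independent of $g_i$. If $g_i,g_j>a$, then $g>a(1+s)$. Also, $\bar\Phi(a+as)\le e^{-a^2s}\bar\Phi(a)$, by shifting the variable of integration. Therefore
\[
\E[\xi_i\xi_j]\le t^2x_ix_je^{-a^2s}\le\frac{t^2s^2e^{-a^2s}}{(1-\varepsilon)^2}\le\frac{4t^2}{(1-\varepsilon)^2e^2a^4}=\frac{(1-\varepsilon)^2L^2}{a^4}\,\rho\le(1-\varepsilon)\rho .
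\]
This proves the claim.

By~\eqref{eq:small} and~\eqref{eq:marg}, $\Pr(i,j\in\alpha)\le ty_{ij}+(1-t)\rho$, so $\Pr(j\in\alpha,\,i\notin\alpha)\ge t(x_j-y_{ij})$. Averaging the sum in~\eqref{eq:mul} over $\alpha$ gives $\mu_1(A^{[k]})\ge(1-t)\rho\tr(A)+t\sigma_k(A)$. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{IEEEproof}

\section{Limits of compound-free conditions for $k$-contraction}\label{sec:lim}
In this section $k$ may grow with $n$; for a fixed $k$, Eq.~\eqref{eq:mul} has only polynomially many terms. We call a quantity \emph{efficiently computable} if it can be approximated within any $\delta>0$ in time polynomial in $1/\delta$ and the length of the rational input.

\subsection{There is no lossless test}
Ideally one would like an efficient test that is as strong as~\eqref{eq:test}. Such a test need not evaluate $\mu_p(A^{[k]})$, since it could use another norm or a state-dependent metric. The second part of the next result excludes this as well.

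\begin{Theorem}\label{thm:nolossless}
Suppose that $\mathrm P\ne\mathrm{NP}$.
\begin{enumerate}
\item For rational $p\ge1$ and for $p=\infty$, the map $(A,k)\mapsto\mu_p(A^{[k]})$ is efficiently computable iff $p=2$.
\item Let $p\in\{1,\infty\}$. No polynomial-time algorithm, given $k$ and rational matrices $A_1,\dots,A_s$, has both of the following properties. It accepts if $\mu_p(A_i^{[k]})<0$ for all $i$. It rejects if, for some piecewise constant $A(t)$ in the convex hull of the $A_i$, the system $\dot x=A(t)x$ has a $k$-parallelotope of unbounded volume.
\end{enumerate}
\end{Theorem}

The proof uses the family
\[
\mathcal H:=\{E_{ij}-E_{jj}:i\ne j\}\cup\{E_{ii}-E_{ij}-k^{-1}I:i\ne j\}.
\]
Matrices of the first kind have $\mu_1(H)=0$, and those of the second kind have $\tau_{1,k}(H)=0$. Hence $\mu_1(H^{[k]})\le0$ for every sum $H$ of members of $\mathcal H$. Switching with these matrices turns a positive value of~\eqref{eq:mul} into actual growth of volume.

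\begin{Lemma}\label{lem:switch}
Let $A$ be Metzler, with $\lambda:=\mu_1(A^{[k]})>0$ and $\|A^{[k]}\|_1\le K$. There are sums $H_1$ and $H_2$ of $k-1$ and $n-k$ members of $\mathcal H$, respectively, with the following property. If $0<\varepsilon\le1/K$, $t>0$, and
\[
g:=1+\varepsilon\lambda-\varepsilon^2K^2-96n^2e^{-t}\ge1,
\]
then $(e^{tH_2}e^{tH_1}e^{\varepsilon A})^{(k)}$ has spectral radius at least $g$.
\end{Lemma}

\begin{IEEEproof}
After permuting coordinates, the maximum in~\eqref{eq:mul} is attained at $\alpha=[k]$. Let
\[
G:=\sum_{j=2}^k(E_{jj}-E_{j1}),\qquad H_1:=G-\tfrac{k-1}kI,\qquad H_2:=\sum_{i>k}(E_{1i}-E_{ii}).
\]
Both $G$ and $-H_2$ are projections, and $G$ has rank $k-1$. So each $H_i^{[k]}$ is diagonalizable with eigenvalues in $\{0,-1,\dots,-k\}$. Thus $M_i(t):=(e^{tH_i})^{(k)}$ is a matrix polynomial in $e^{-t}$ of degree at most $n$, and $\|M_i(t)\|_1\le1$ for $t\ge0$. Markov's inequality for derivatives of polynomials on $[0,1]$ gives $\|M_i(t)-M_i(\infty)\|_1\le2n^2e^{-t}$.

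Let $X\in\R^{n\times k}$ have rows $X_1,\dots,X_n$, and put $S:=\sum_{i>k}X_i$. Multiplication by $e^{tG}$ replaces $X_j$ by $X_1+e^t(X_j-X_1)$ for $2\le j\le k$. Multiplication by $\lim_{t\to\infty}e^{tH_2}=I+H_2$ adds $S$ to the first row and sets the last $n-k$ rows to zero. Hence $M_2(\infty)M_1(\infty)X^{(k)}$ vanishes outside entry $\alpha$, and this entry is
\begin{equation}\label{eq:det}
\det(X_1+S,\,X_2-X_1,\dots,X_k-X_1)=\det(X_1+S,\dots,X_k+S).
\end{equation}
It follows that $R:=M_2(\infty)M_1(\infty)e^{\varepsilon A^{[k]}}$ vanishes outside row $\alpha$, and $\|R\|_1\le3$. The entry $R_{\alpha\alpha}$ is~\eqref{eq:det} with $X$ the first $k$ columns of $e^{\varepsilon A}$. At $\varepsilon=0$ it equals $1$, and its derivative is $\sum_{j\le k}(a_{jj}+\sum_{i>k}a_{ij})=\lambda$. Bounding the rest of the exponential series gives $R_{\alpha\alpha}\ge1+\varepsilon\lambda-\varepsilon^2K^2$.

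The matrix $B$ in the statement satisfies $\|B-R\|_1\le\delta:=12n^2e^{-t}$, and $g\ge1$ forces $\delta\le1/8$. Suppose that $y_\alpha=1$ and $\sum_{\beta\ne\alpha}|y_\beta|\le2\delta$. Then $|(B-R)y|_1\le2\delta$, so
\[
(By)_\alpha\ge R_{\alpha\alpha}-8\delta\ge g,\qquad\sum_{\beta\ne\alpha}|(By)_\beta|\le2\delta\le2\delta\,(By)_\alpha .
\]
Iterating gives $(B^jy)_\alpha\ge g^j$ for all $j$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Thm.~\ref{thm:nolossless}]
It is NP-hard to decide whether a graph on $N$ vertices has a cut with at least $c$ edges, where $1\le c\le N^2$~\cite{GJS}. Let $W$ be the adjacency matrix, $n:=2N$, $k:=N$, and $A:=\diag(W,0)-k^{-1}(c-\frac12)I$. Then $\|A^{[k]}\|_1\le n^2$. By~\eqref{eq:mul}, $\mu_1(A^{[k]})\ge1/2$ if such a cut exists, and $\mu_1(A^{[k]})\le-1/2$ otherwise. This proves 1) for $p=1$, and by transposition for $p=\infty$.

For $p=2$ the map is a sum of eigenvalues of a symmetric $n\times n$ matrix. For $1<p<\infty$, Eq.~\eqref{eq:lumer} gives
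\[
\mu_p\left(\begin{bmatrix}0&0\\B&0\end{bmatrix}\right)=\|B\|_p\max_{s\in[0,1]}s^{1/p}(1-s)^{1/q}.
\]
For rational $p\notin\{1,2\}$, it is NP-hard to approximate $\|B\|_p$ to relative precision $\delta$ in time polynomial in the input length and $1/\delta$~\cite{HO}. So 1) holds for these $p$ already with $k=1$.

For 2) with $p=1$, give the algorithm the matrices $H-2^{-n}I$, $H\in\mathcal H\cup\{A\}$. If there is no cut of size $c$, it must accept. Otherwise apply Lemma~\ref{lem:switch} with $K=n^2$, $\varepsilon=1/(4n^4)$, and $t=n$. For large $n$ we get $g\ge1+\varepsilon/8$. The product in the lemma is the transition matrix of a piecewise constant signal in the convex hull of $\mathcal H\cup\{A\}$, over a time $\varepsilon+(n-1)t\le n^2$. The shift by $-2^{-n}I$ multiplies its $k$-compound by a scalar that is at least $\exp(-n^32^{-n})$. For large $n$ the spectral radius therefore still exceeds one. Repeating the signal periodically makes the volume of some coordinate parallelotope unbounded, so the algorithm must reject. It would thus solve an NP-hard problem. For $p=\infty$, transpose all matrices and reverse the order of switching.
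\end{IEEEproof}

\subsection{Optimality of the loss}
An \emph{LP bound of size $R$} is a bound of the form $\beta(A)=\max_{D\in\mathcal K}\langle A,D\rangle$, where $\mathcal K$ is a linear image of a polytope with at most $R$ facets. Auxiliary variables are thus allowed. For example, $\tau_{1,k}$ and $\kappa_{1,k}$ are LP bounds of size $O(n^2)$.

\begin{Theorem}\label{thm:opt}
Let $p\in\{1,\infty\}$. Fix a rational $\rho\in(0,1)$, and let $n$ range over the integers for which $k=\rho n$ is an integer.
\begin{enumerate}
\item For every $\delta>0$ there is $c>0$ such that, for all large $n$, every LP bound with loss at most $C(\rho)-\delta$ has size at least $2^{n^c}$.
\item Suppose that $\mathrm P\ne\mathrm{NP}$. If an efficiently computable family of bounds has loss at most $C$ for all such $n$, then
\[
C\ge\frac{1-o(1)}{e\sqrt\rho\,\ln(1/\rho)},\qquad\text{and under the UGC}\qquad C\ge\frac{2-o(1)}{e\sqrt\rho\,\ln(1/\rho)}.
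\]
Here $o(1)\to0$ as $\rho\to0$.
\end{enumerate}
\end{Theorem}

The first part needs no complexity assumption and matches Thm.~\ref{thm:omega}. The second part matches Thm.~\ref{thm:sdp}.

\begin{IEEEproof}
It suffices to take $p=1$. Given a weighted graph on $N\le m$ vertices and $\theta\in\R$, define $A\in\R^{n\times n}$ by
\[
a_{ij}:=w_{ij}\quad(i\ne j),\qquad a_{ii}:=\theta c_i-\sum_jw_{ij},\qquad i,j\in[N],
\]
with all other entries zero. Every $S\subseteq[N]$ has the form $\alpha\cap[N]$ with $\alpha\in Q(k,n)$. So~\eqref{eq:mul} gives
\begin{equation}\label{eq:graph}
\mu_1(A^{[k]})=\max_{S\subseteq[N]}\{\theta c(S)-w(S)\},\qquad\tr(A)=\theta-1.
\end{equation}

1) Fix $\varepsilon\in(0,1)$ and let $N:=m$. For $\alpha\in Q(k,n)$, let $D^\alpha$ have ones in the entries $(j,j)$ and $(i,j)$ with $j\in\alpha$, $i\notin\alpha$, and zeros elsewhere. Then $\langle B,D^\alpha\rangle\le\mu_1(B^{[k]})$ for every $B$. By separation, $D^\alpha$ lies in the polytope of every LP bound. In particular it lies in $\mathcal K':=\mathcal K\cap\mathcal K_1\cap\mathcal K_2$, which is a linear image of a polytope with at most $R+4n^2$ facets.

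For a graph on $[N]$, let $W$ be its adjacency matrix, scaled to have sum one and padded with zeros, and take the row sums as the vertex weights $c_i$. The fraction of edges cut by $\alpha\cap[N]$ is $2\langle W,D^\alpha\rangle$. Let $\chi\ge1/2$ be the largest such fraction. Suppose that $R+4n^2$ is below the threshold in Thm.~\ref{thm:kmr}. Then there are a graph and $D\in\mathcal K'$ with $2\langle W,D\rangle\ge(2-\varepsilon)\chi$.

Put $v:=\sum_ic_id_{ii}$. Since $D\in\mathcal K_1\cap\mathcal K_2$, we have $\langle W,D\rangle\le\min\{v,1-v\}\le1/2$. Consequently
\[
\chi\le\tfrac{1+\varepsilon}2,\qquad\langle W,D\rangle\ge\tfrac12-\tfrac\varepsilon4,\qquad|v-\tfrac12|\le\tfrac\varepsilon4 .
\]
The first inequality says that $u^TWu\ge-\varepsilon$ on $\{-1,1\}^N$. As $W$ has zero diagonal, this extends to $[-1,1]^N$. Taking $u=\one_S-c(S)\one$ gives $w(S)\ge c(S)^2-\varepsilon$.

Now let $\theta:=2s$, with $s:=\sqrt\rho/(\sqrt\rho+\sqrt{1-\rho})$. By~\eqref{eq:graph}, $\mu_1(A^{[k]})\le s^2+\varepsilon$. On the other hand, $\beta(A)\ge\langle W,D\rangle+(2s-1)v\ge s-\varepsilon$. The loss is therefore at least
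\[
\frac{s+\rho(1-2s)-\varepsilon}{s^2+\rho(1-2s)+\varepsilon}\ \xrightarrow[\ \varepsilon\to0\ ]{}\ 1+\frac{s(1-s)}{(1-\rho)s^2+\rho(1-s)^2}=C(\rho).
\]
Choosing $\varepsilon$ small in terms of $\rho$ and $\delta$ proves 1), since $N$ is proportional to $n$.

2) Let $L:=\ln(1/\rho)$ and $\varepsilon:=\rho^2$. Choose rationals $b\sim2/L$ and $\theta\sim2\sqrt\rho/e$, and let $s:=b/(1-b)$. Given an instance of Thm.~\ref{thm:aks}, form $A$ with the least admissible $n$ for which $m\ge N$.

We first estimate $\Gamma_s(v)$ for $v=\bar\Phi(a)\in[\sqrt\rho,1/2]$. Here $0\le a\le\sqrt L$. The ratio of the bivariate Gaussian density with correlation $-s$ to the product density is
\[
\frac1{\sqrt{1-s^2}}\exp\Big(-\frac{2su_1u_2+s^2(u_1^2+u_2^2)}{2(1-s^2)}\Big)\ge\exp\Big(-\frac{s(u_1^2+u_2^2)}{2(1-s)}\Big).
\]
Let $g$ be a standard Gaussian, with density $\varphi$. Since $\bar\Phi(a)\ge a\varphi(a)/(1+a^2)$, we have $\E[g^2\mid g>a]=1+a\varphi(a)/\bar\Phi(a)\le a^2+2$. Jensen's inequality now gives
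\[
\Gamma_s(v)\ge\zeta v^2,\qquad\zeta:=\exp\Big(-\frac{s(L+2)}{1-s}\Big)=e^{-2}+o(1).
\]
Thus $\theta v-\Gamma_s(v)\le\theta^2/(4\zeta)=(1+o(1))\rho$ on $[\sqrt\rho,1/2]$. For small $\rho$, the same expression is at most $\theta\sqrt\rho\le\rho$ for $v\le\sqrt\rho$, and at most $\theta-\zeta/4<0$ for $v\ge1/2$.

In case (N), Eq.~\eqref{eq:graph} therefore gives $\mu_1(A^{[k]})-\rho\tr(A)\le(2+o(1))\rho$, so $\beta(A)-\rho\tr(A)\le(2+o(1))C\rho$. In case (Y),
\[
\beta(A)-\rho\tr(A)\ge\theta\Big(\frac b2-\varepsilon\Big)=\frac{(2-o(1))\sqrt\rho}{eL}.
\]
If the first of these two constants were smaller than the second, approximating $\beta(A)$ would distinguish the cases. This proves the first lower bound on $C$. Under the UGC, $b/2$ is replaced by $b$, which doubles it.
\end{IEEEproof}

\subsection{The other values of $p$}
In~\eqref{eq:omega} the comparison is with the Metzler majorant of $A^{[k]}$. One may ask whether $\kappa_{p,k}$ has a dimension-free loss relative to $A^{[k]}$ itself for every $p$. This holds only for the three classical norms.

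\begin{Proposition}\label{prop:otherp}
Let $1<p<2$ and $k=n/2$. The losses of $\kappa_{p,k}$ and $\kappa_{q,k}$ are at least $c_p\,n^{(p-1)(2-p)/p}$, for some $c_p>0$.
\end{Proposition}

\begin{IEEEproof}
The two losses agree, by transposition. Let $F:=\one\one^T$ and $A:=-F$. Since $\|F^{[k]}\|_1\le n^2$ and $\|F^{[k]}\|_2=n$, the Riesz--Thorin theorem gives $\mu_p(A^{[k]})\le n^{2/p}$.

Let $\nu:=\min\{\mu_p(-F),n-2\}\ge0$. Taking $x=(1,-h,\dots,-h)^T$ with $h=1/(2n-2)$ in~\eqref{eq:lumer} gives $\mu_p(-F)\ge\frac13(2^{1-p}(n-1)^{2-p}-1)$. Since $\mu_p(F)\ge n$, we have $\mu_q(-cF)=\mu_p(-cF)\ge c\lambda$ for all $c\in\R$ and $\lambda\in[-n,\nu]$.

The objective in Definition~\ref{def:kappa} is convex in $Z$. It is invariant under conjugating $Z$ by permutations and under adding multiples of $I$ to $Z$. By averaging, it suffices to consider $Z=bF$. Using $\lambda=\nu$ and $\lambda=-\nu-2$, its value there is at least
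\[
\tfrac n2(1+b)\nu+bn-\tfrac n2b(\nu+2)=\tfrac n2\nu .
\]
So the loss is at least $n\nu/(2n^{2/p}+n)$. This is at least of order $n^{3-p-2/p}=n^{(p-1)(2-p)/p}$.
\end{IEEEproof}

\section{Applications}\label{sec:app}
The bounds $\omega_{p,k}$ and $\sigma_k$ are convex in $A$, so on a polytope of Jacobians only the vertices need to be checked. Unlike $\tau_{p,k}$, they are also non-decreasing in every $a_{ii}$, as well as in every $|a_{ij}|$ with $i\ne j$. Entrywise estimates of a Jacobian can therefore be substituted directly. We illustrate this with the Hopfield network studied in~\cite{Dalin}:
\begin{equation}\label{eq:hop}
\dot x_i=-\frac{x_i}{r_i}+\sum_{j=1}^nw_{ij}\phi_j(x_j)+u_i,\qquad i\in[n],
\end{equation}
where $r_i>0$ and every $\phi_j$ is $C^1$ with $|\phi_j'|\le M_j$.

\begin{Proposition}
Let $\bar J:=(|w_{ij}|M_j)_{i,j}-\diag(r_1^{-1},\dots,r_n^{-1})$, let $T$ be positive diagonal, and let $p\in[1,\infty]$. If $\omega_{p,k}(T\bar JT^{-1})\le-\eta<0$, then~\eqref{eq:hop} is $k$-contracting with rate $\eta$ in the $L_p$ norm scaled by $T^{(k)}$. For $p=1$ the same holds with $\sigma_k$ in place of $\omega_{1,k}$.
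\end{Proposition}

\begin{IEEEproof}
For every $x$ we have $\lceil TJ(x)T^{-1}\rceil\le T\bar JT^{-1}$ entrywise. Now apply monotonicity and Thm.~\ref{thm:omega} or Thm.~\ref{thm:sdp}.
\end{IEEEproof}

\begin{Example}
Let $|w_{ij}|=1$, $r_i=r$, and $\phi_j=\tanh$. The condition obtained in~\cite{Dalin} is $r<k/((n-1)(n-k+1))$. Here $\bar J=\one\one^T-r^{-1}I$. Every feasible pair for $\sigma_k$ satisfies $\sum_{i\ne j}(x_j-y_{ij})=nk-\one^TY\one\le k(n-k)$. Hence $\sigma_k(\bar J)=k(n-k+1-r^{-1})=\mu_1(\bar J^{[k]})$, and the network is $k$-contracting for $r<1/(n-k+1)$. The certified range of $r$ grows by the factor $(n-1)/k$.
\end{Example}

\section{Conclusion}\label{sec:con}
The compound-free bound of~\cite{Dalin} holds for every $L_p$ norm, and splitting the matrix improves it. Unless $\mathrm P=\mathrm{NP}$, an exact and efficient bound exists only for $p=2$, among rational $p$ and $p=\infty$. For the $L_1$ and $L_\infty$ norms we found the best loss of a polynomial-size LP for every ratio $k/n$. Under the stated complexity assumptions, we also found the asymptotics of the best loss of any efficient bound as $k/n\to0$.

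Two questions are not settled here. The first is the best loss of an efficient bound at a fixed ratio such as $k/n=1/2$. The second is whether, for $p\notin\{1,2,\infty\}$, some efficient bound has a loss that depends only on $k/n$. Thm.~\ref{thm:omega} gives this for matrices with a Metzler compound, and Prop.~\ref{prop:otherp} shows that splitting does not give it in general.

\end{document}
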